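\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title[Beurling's uncertainty principle]{Beurling's uncertainty principle for Schr\"odinger evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Beurling's uncertainty principle for Schr\"odinger equations with bounded, time dependent complex potentials that are small at infinity. In dimension one it holds for every constant larger than that of the free equation, and this is sharp. In every higher dimension it fails for some constants larger than the free one, even for potentials with Gaussian decay. It still holds there, in $L^2$ form, above an explicit constant that does not depend on the dimension.
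\end{abstract}
\maketitle

\section{Introduction}

\noindent We consider solutions $u\in\mathcal C([0,1];L^2(\R^n))$ of
\begin{equation}\label{eq}
\partial_tu=i(\Delta u+V(x,t)u),
\end{equation}
where $V$ is a bounded complex potential, and we write $u_0=u(\cdot,0)$ and $u_1=u(\cdot,1)$. When $V\equiv0$, the kernel of $e^{it\Delta}$ gives
$$|u_1(y)|=2^{-n/2}|\hat f(y/2)|,\qquad f(x)=e^{i|x|^2/4}u_0(x),$$
where $\hat f(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}f(x)\,dx$. Every uncertainty principle for the Fourier transform is therefore a uniqueness theorem for free waves. Beurling's principle says that $f=0$ if $f(x)\hat f(\xi)e^{|x\cdot\xi|}$ is integrable. Its proof for $n=1$ was published by H\"ormander \cite{Ho91}; see also \cite{He}. For $n\geq2$ it is due to Bonami, Demange and Jaming \cite{BDJ}, after a version with $|x||\xi|$ by Bagchi and Ray \cite{BR}. For free waves it reads
\begin{equation}\label{free}
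\iint|u_0(x)|\,|u_1(y)|\,e^{\kappa|x\cdot y|}\,dx\,dy<\infty,\quad \kappa\geq\tfrac12\qquad\Longrightarrow\qquad u\equiv0 .
\end{equation}
No rate of decay is prescribed at either time. By Young's inequality, \eqref{free} contains a uniqueness theorem for each pair of conjugate convex weights.

\noindent Several of these consequences are known for \eqref{eq} under the condition
\begin{equation}\label{V}
\|V\|_{L^\infty(\R^n\times[0,1])}\leq L,\qquad\lim_{R\to\infty}\int_0^1\|V(\cdot,t)\|_{L^\infty(|x|>R)}\,dt=0 .
\end{equation}
Escauriaza, Kenig, Ponce and Vega treated Gaussian weights with the sharp constant \cite{EKPV08,EKPV10}, and conjugate powers with a large constant \cite{EKPV11}. Kenig, Ponce and Vega \cite{KPV14} treated the Paley--Wiener case, which has recently been extended to magnetic fields \cite{SWZZ}. See \cite{EKPV12,FM} for surveys. Each of these arguments is built for its own pair of weights. To our knowledge, it was not known whether \eqref{free} itself holds in the class \eqref{V}, in any dimension and for any $\kappa$. We show that the free threshold survives if and only if $n=1$.

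\noindent We start from an idea of Agirre and Vega \cite{AV}. They leave free the parameter $\gamma$ of Appell's transformation, and match it to the scale at which a Carleman estimate is applied. In Beurling's problem the right $\gamma$ depends on the solution and changes from one scale to the next, so we use all values at once. This turns the exponential moments of $u$ into a function on a quadrant. The commutator computation behind Carleman's estimate then becomes a Monge--Amp\`ere inequality for that function, and a Legendre transform produces a subharmonic substitute for $\log|\hat f|$.

\noindent Section 2 contains the statements. Section 3 describes Appell's transformation and proves the Monge--Amp\`ere inequality, and Section 4 supplies the a priori bounds. The uniqueness theorems are proved in Section 5, and the counterexample is built in Section 6.

\section{The main results}

\begin{theorem}\label{T1}
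Let $V$ satisfy \eqref{V}, let $u\in\mathcal C([0,1];L^2(\R^n))$ solve \eqref{eq}, and let $\kappa>1/2$. Assume either that $n=1$ and
\begin{equation}\label{B1}
\iint|u_0(x)|\,|u_1(y)|\,e^{\kappa|xy|}\,dx\,dy<\infty,
\end{equation}
or that $n\geq1$ and
\begin{equation}\label{B2}
\iint|u_0(x)|^2|u_1(y)|^2e^{2\kappa|x||y|}\,dx\,dy<\infty .
\end{equation}
Then $u\equiv0$.
\end{theorem}

\noindent \textbf{Remark 1}: The range of $\kappa$ is optimal. In \cite{EKPV10} there is a nonzero solution with $|V|\leq C(1+|x|^2)^{-1}$ and $e^{|x|^2/4}u_j\in L^2$ for $j=0,1$. It satisfies \eqref{B2} with $\kappa=1/2$. For $n=1$ it also satisfies \eqref{B1} with $\kappa=1/2$, because $e^{-(|x|-|y|)^2/4}$ is the kernel of a bounded operator on $L^2(\R)$. Fu and Sun \cite{FS} have recently given such an example on the line with a real, compactly supported potential.

\noindent In higher dimensions, the weight $e^{\kappa|x\cdot y|}$ of \eqref{free} behaves differently from $e^{\kappa|x||y|}$.

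\begin{theorem}\label{T2}
Let $V$ and $u$ be as in Theorem \ref{T1}, with $n\geq1$. If
\begin{equation}\label{B3}
\iint|u_0(x)|^2|u_1(y)|^2e^{2\kappa|x\cdot y|}\,dx\,dy<\infty
\end{equation}
for some $\kappa>\dfrac{\pi}{4\log2}=1.133\ldots$, then $u\equiv0$.
\end{theorem}

\begin{theorem}\label{T3}
Let $n\geq2$. There are $c,C>0$, a complex potential with $|V(x,t)|\leq Ce^{-c|x|^2}$, and a nonzero smooth solution $u\in\mathcal C([0,1];L^2(\R^n))$ of \eqref{eq} such that
$$|u_0(x)|\,|u_1(y)|\leq C\exp\Big(-\tfrac12|x\cdot y|-c(|x|^2+|y|^2)\Big),\qquad x,y\in\R^n .$$
In particular, the integrals in \eqref{free} and \eqref{B3} are finite for $\kappa=\frac12+c$.
\end{theorem}

\noindent \textbf{Remark 2}: Let $\kappa_n$ be the infimum of the $\kappa$ for which \eqref{B3} forces $u\equiv0$ for all potentials in \eqref{V}. The theorems give
$$\kappa_1=\frac12,\qquad\frac12<\kappa_n\leq\frac\pi{4\log2}\quad(n\geq2).$$
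We do not determine $\kappa_n$ for $n\geq2$. We also do not know whether the potential in Theorem \ref{T3} can be real.

\noindent \textbf{Remark 3}: Let $u,\tilde u\in\mathcal C([0,1];H^k(\R^n))$, $k>n/2$, solve $\partial_tu=i(\Delta u+F(u))$, where $F\in \mathcal C^1(\R^2;\R^2)$ and $F(0)=DF(0)=0$. Their difference solves \eqref{eq} with $V=(F(u)-F(\tilde u))/(u-\tilde u)$, taken to be $0$ where $u=\tilde u$. This potential satisfies \eqref{V}, so Theorems \ref{T1} and \ref{T2} apply to $u-\tilde u$.

\section{Appell's conformal transformation and a convexity estimate}

\noindent In Sections 3--5, $V$ satisfies \eqref{V} and $u$ is a nonzero solution. By Gronwall's lemma $u(t)\neq0$ for every $t$. Since the orbit is compact in $L^2$, there are $R_0,c_0>0$ with $\|u(t)\|_{L^2(B_{R_0})}\geq c_0$ for all $t$. We fix a unit vector $e$ and choose coordinates in which $x\cdot e=x_1$. Constants denoted by $C$ do not depend on $e$. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, and $D=-i\partial_{x_1}$.

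\noindent The following is the transformation of \cite{EKPV08}, in the one-parameter form used in \cite{AV}.

\begin{lemma}\label{appell}
For $\gamma>0$ let
$$\alpha(t)=\frac{\sqrt\gamma}{\gamma(1-t)+t},\qquad s(t)=\frac t{\gamma(1-t)+t},$$
so that $s'=\alpha^2$. Then
$$v(x,t)=\alpha(t)^{n/2}\,u(\alpha(t)x,s(t))\exp\Big(\frac{(\gamma-1)|x|^2}{4i(\gamma(1-t)+t)}\Big)$$
solves \eqref{eq} on $\R^n\times[0,1]$ with the potential $\alpha(t)^2V(\alpha(t)x,s(t))$.
\end{lemma}

\noindent On the quadrant $\mathcal O=\{P>0,\ Q>0\}$ define
$$H(P,Q)=\log\|e^{\lambda x_1}u(t)\|,\qquad\lambda=P+Q,\quad t=\frac Q{P+Q}.$$
A change of variables gives
\begin{equation}\label{segment}
\log\|e^{\mu x_1}v(t)\|=H\big((1-t)\mu\sqrt\gamma,\ t\mu/\sqrt\gamma\big).
\end{equation}
Thus each segment joining the two sides of $\mathcal O$ records a fixed exponential moment of one Appell transform of $u$. We also have
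\begin{equation}\label{low}
H(P,Q)\geq\log c_0-R_0(P+Q).
\end{equation}

\noindent The next lemma is a two-variable form of the logarithmic convexity of \cite{EKPV08}. For a smooth function, the inequality in \eqref{MA} says that the Hessian is positive and that its determinant is at least $4\tau^6$.

\begin{lemma}[Convexity estimate]\label{convex}
Assume that for each $\lambda>0$ the norm $\|e^{\lambda x_1}u(t)\|$ is locally bounded for $t\in(0,1)$. Let $0<\tau<1$, let $\chi$ be a smooth probability density supported in $[\tau,1]$, and put $\overline H(P,Q)=\int H(\vartheta P,\vartheta Q)\chi(\vartheta)\,d\vartheta$. There is a continuous function $H_1$ on $\mathcal O$ such that
\begin{equation}\label{MA}
|H_1-\overline H|\leq C(1+|\log\lambda|),\qquad\partial_z^2H_1+\partial_{z'}^2H_1\geq4\tau^3 .
\end{equation}
The second inequality holds in the sense of distributions, for all $z,z'\in\R^2$ with $\det(z,z')=1$. The constant depends only on $\tau$, $\chi$ and $L$.
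\end{lemma}

\begin{proof}
For $z\in\R^2$, the derivatives of $\lambda$ and $t$ in the direction $z$ are
$$\lambda_z=z_1+z_2,\qquad t_z=(z_2-t\lambda_z)/\lambda .$$
Consider the symmetric operators
$$B_z=\lambda_zx_1+2\lambda t_zD=z_1(x_1-2tD)+z_2(x_1+2(1-t)D).$$
Since $[x_1,D]=i$ and $[x_1,i\Delta]=2D$,
\begin{equation}\label{comm}
\partial_zB_z+t_z[B_z,i\Delta]=0,\qquad[B_z,B_{z'}]=2i\det(z,z').
\end{equation}

\noindent Let a superscript $\delta$ denote convolution in $x$ with a smooth approximate identity supported in $\{|x|\leq\delta\}$. Put $f=e^{\lambda x_1}u^\delta(t)$ and $F=e^{\lambda x_1}(iVu)^\delta(t)$. By the Cauchy--Schwarz inequality, $e^{\lambda x_1}u(t)$ is continuous from $\mathcal O$ to $L^2$. Hence $f$ converges to it uniformly on each compact subset of $\mathcal O$, and there $\|F\|\leq2L\|f\|$ for small $\delta$. The function $f$ is locally Lipschitz with values in all polynomially weighted Sobolev spaces, which justifies the following computation. We have
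$$\partial_zf=B_zf+t_z\big(i(\Delta+\lambda^2)f+F\big).$$
Set
$$m_z=\frac{\langle B_zf,f\rangle}{\|f\|^2},\qquad g_z=\frac{(B_z-m_z)f}{\|f\|},\qquad b_\delta=\frac{\re\langle F,f\rangle}{\|f\|^2}.$$
Then $\partial_z\log\|f\|=m_z+t_zb_\delta$. By the first identity in \eqref{comm},
$$\partial_zm_z=2\|g_z\|^2+2t_z\frac{\re\langle g_z,F\rangle}{\|f\|}\geq2\tau\|g_z\|^2-\frac{2L^2}{1-\tau}\,t_z^2 .$$
By the second, $\|g_z\|^2+\|g_{z'}\|^2\geq2|\im\langle g_z,g_{z'}\rangle|=2$ when $\det(z,z')=1$. As $\delta\to0$, $b_\delta$ converges boundedly to a function $b$ with $|b|\leq L$. Therefore
\begin{equation}\label{pre}
\sum_{w=z,z'}\Big(\partial_w^2H-\partial_w(t_wb)+\frac{2L^2}{1-\tau}\,t_w^2\Big)\geq4\tau
\end{equation}
in the sense of distributions.

\noindent The function $t$ is homogeneous of degree zero. So \eqref{pre} holds for $H(\vartheta\,\cdot)$ and $b(\vartheta\,\cdot)$, with $4\tau\vartheta^2$ on the right. It thus holds for the averages $\overline H$ and $\overline b$, with $4\tau^3$ on the right. As a function of $(\lambda,t)$, the average $\overline b$ satisfies $|\partial_\lambda^k\overline b|\leq C\lambda^{-k}$ for $k\leq2$. Let $a(\lambda,t)=\int_0^t\overline b(\lambda,t')\,dt'$. Then $|a|\leq L$ and
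$$\partial_w^2a-\partial_w(t_w\overline b)=\lambda_w^2\,\partial_\lambda^2a+\lambda_wt_w\,\partial_\lambda\overline b=O\big(t_w^2+\lambda_w^2/\lambda^2\big).$$
On the other hand $\partial_wt_w=-2\lambda_wt_w/\lambda$, so
$$\partial_w^2(t^2-5\log\lambda)=2t_w^2-4t\,t_w\frac{\lambda_w}\lambda+5\frac{\lambda_w^2}{\lambda^2}\geq t_w^2+\frac{\lambda_w^2}{\lambda^2}.$$
We can take $H_1=\overline H-a+C_1(t^2-5\log\lambda)$ with $C_1$ large.
\end{proof}

\section{Some a priori estimates}

\noindent From now on either $p=2$, or $p=n=1$. We put
$$\Theta(t)=(t(1-t))^{-1/2},\qquad\varepsilon_R(t)=\|V(\cdot,t)\|_{L^\infty(|x|>R)}.$$
We use the following observation twice. Suppose that $0\leq k\leq k_0$, $\int_0^1k\leq1/2$, $N\geq0$ and $\int_0^1kN<\infty$. Then
\begin{equation}\label{absorb}
N(t)\leq A\,\Theta(t)+\int_0^1kN\quad\Longrightarrow\quad N(t)\leq(1+\pi k_0)A\,\Theta(t).
\end{equation}
To see this, integrate against $k$ and use $\int_0^1\Theta=\pi$ and $\Theta\geq2$.

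\noindent Lemmas \ref{finite} and \ref{bdry} are variants of an estimate of Kenig, Ponce and Vega \cite{KPV03}, who solve forwards or backwards in time according to the sign of the frequency. We give proofs because we need data in $L^1$.

\begin{lemma}\label{finite}
If $\lambda>0$ and $e^{\lambda x_1}u_j\in L^p$ for $j=0,1$, then $\|e^{\lambda x_1}u(t)\|/\Theta(t)$ is bounded on $(0,1)$.
\end{lemma}

\begin{proof}
The entire function $m(\xi)=\pi^{-1/2}\int_\xi^\infty e^{-\eta^2}d\eta$ satisfies $m(\xi)+m(-\xi)=1$, and $|m(\xi+i\lambda)|\leq e^{\lambda^2}m(\xi)$ for real $\xi$. Let $T(t)=m(D)e^{it\Delta}$ for $0<t\leq1$, and $T(t)=m(-D)e^{it\Delta}$ for $-1\leq t<0$. Duhamel's formula from both ends gives
$$u(t)=T(t)u_0+T(t-1)u_1+i\int_0^1\operatorname{sgn}(t-s)\,T(t-s)(Vu)(s)\,ds .$$
On $\mathcal C_0^\infty$, a shift of contour shows that $e^{\lambda x_1}T(t)e^{-\lambda x_1}$ is a Fourier multiplier of modulus at most $e^{\lambda^2}m(\pm\xi_1)e^{2t\lambda\xi_1}$, where $\pm$ is the sign of $t$. This is bounded uniformly in $t$. When $n=1$, its $L^2$ norm is at most $C_\lambda|t|^{-1/2}$. By density, for $g\in L^2$,
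$$\|e^{\lambda x_1}T(t)g\|\leq C_\lambda\|e^{\lambda x_1}g\|,\qquad\|e^{\lambda x_1}T(t)g\|\leq C_\lambda|t|^{-1/2}\|e^{\lambda x_1}g\|_p .$$
Let $w_M=\min(e^{\lambda x_1},M)$. Split $g$ where $e^{\lambda x_1}=M$, and use the first bound on one piece and $\|T(t)\|\leq1$ on the other. This gives $\|w_MT(t)g\|\leq C_\lambda\|w_Mg\|$, uniformly in $M$. Hence
$$\|w_Mu(t)\|\leq A\,\Theta(t)+C_\lambda\int_0^1\varepsilon_R(s)\|w_Mu(s)\|\,ds,$$
where $A$ depends on $\lambda$ and $R$ but not on $M$. Choose $R$ with $C_\lambda\int\varepsilon_R\leq1/2$, apply \eqref{absorb}, and let $M\to\infty$.
\end{proof}

\noindent We recall the Paley--Wiener theorem of \cite{KPV14}. \emph{If $V$ satisfies \eqref{V}, $u\in\mathcal C([0,1];L^2)$ solves \eqref{eq}, $e^{a|x_1|}u_0\in L^2$ for some $a>0$, and $u_1$ is supported in a half-space $\{x_1\leq a'\}$, then $u\equiv0$.} By scaling it holds on any time interval. The two ends can be exchanged, since $\overline u(x,1-t)$ solves an equation of the same kind.

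\begin{lemma}\label{nondeg}
Assume that $e^{\kappa|x\cdot y|}u_0(x)u_1(y)\in L^p(\R^{2n})$ for some $\kappa>0$. Then, for $j=0,1$, we have $e^{\lambda|x|}u_j\in L^p$ for all $\lambda$, and $u_j$ is not supported in a half-space.
\end{lemma}

\begin{proof}
The set $\Omega_j=\{\eta\in\R^n:e^{|\eta\cdot x|}u_j\in L^p\}$ is convex and symmetric. By Fubini's theorem it contains $\kappa y$ for almost every $y$ with $u_{1-j}(y)\neq0$. So it has positive measure, and it contains a neighborhood of the origin. By Lemma \ref{finite}, $e^{a|x|}u(1/2)\in L^2$ for some $a>0$. The Paley--Wiener theorem on $[0,1/2]$ and on $[1/2,1]$ now shows that neither $u_0$ nor $u_1$ is supported in a half-space. If $\Omega_j\neq\R^n$, then $\Omega_j$ lies in a half-space, and so does the support of $u_{1-j}$. Hence $\Omega_j=\R^n$.
\end{proof}

\noindent For the rest of the section we assume the hypothesis of Lemma \ref{nondeg}, and we put
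$$h_j(\lambda)=\log\|e^{\lambda|x_1|}u_j\|_p,\qquad\lambda\geq0,\quad j=0,1.$$
These functions are increasing, and locally bounded uniformly in $e$.

\begin{lemma}\label{bdry}
For $\lambda_0,\lambda_1\geq1$ and $0<t<1$,
$$H((1-t)\lambda_0,t\lambda_1)\leq\max\{h_0(\lambda_0),h_1(\lambda_1)\}+C(\lambda_0+\lambda_1)+\log\Theta(t).$$
\end{lemma}

\begin{proof}
Let $\Lambda=\max(\lambda_0,\lambda_1)$, $\mu=\sqrt{\lambda_0\lambda_1}$ and $\gamma=\lambda_0/\lambda_1$. Take $v$ as in Lemma \ref{appell}, and put $f=e^{\mu x_1}v$. By \eqref{segment} we must estimate $\|f(t)\|$. We have $\Lambda^{-1}\leq\alpha^2\leq\Lambda$ and $\mu/\alpha\leq\Lambda$, and
$$\partial_tf=i(\Delta+\mu^2)f+2\mu Df+F,\qquad F=i\alpha^2V(\alpha x,s)f .$$
By Lemma \ref{finite}, $f$ and $F$ belong to $L^1(0,1;L^2)$. So $f\in\mathcal C([0,1];H^{-2})$, and its values at the ends are $e^{\mu x_1}v(0)$ and $e^{\mu x_1}v(1)$. Solve the equation for $\hat f$ from $t=0$ where $\xi_1<0$, and from $t=1$ where $\xi_1>0$. Plancherel's theorem gives
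$$\|f(t)\|\leq C\,\Theta(t)\big(\|f(0)\|_p+\|f(1)\|_p\big)+\int_0^1\|F\| .$$
Here $\|f(j)\|_p\leq\Lambda e^{h_j(\lambda_j)}$. Fix $R$ with $\int\varepsilon_R\leq1/2$, and let $k(t)=\alpha(t)^2\varepsilon_R(s(t))$. Since $s'=\alpha^2$, we have $\int k\leq1/2$ and $k\leq L\Lambda$, and
$$\int_0^1\|F\|\leq Le^{R\Lambda}\sup_s\|u(s)\|+\int_0^1k\|f\| .$$
The lemma follows from \eqref{absorb}.
\end{proof}

\noindent We can now construct the substitute for $\log|\hat f|$. The device is the classical partial Legendre transform, which takes the two-dimensional Monge--Amp\`ere equation to Laplace's equation.

\begin{lemma}\label{sub}
For each $\tau\in(0,1)$ there is a function $G$, upper semicontinuous on $\{\xi+i\eta:\eta\geq0\}$ and subharmonic on $\{\eta>0\}$, such that for all $\xi\in\R$ and $\eta,Q\geq0$,
\begin{align}
G(i\eta)&\geq0,\label{G0}\\
G(\xi+i\eta)&\leq h_0(\eta)+C(1+\eta),\label{G1}\\
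G(\xi)&\leq h_1(Q)+C(1+Q)-2\tau Q\xi .\label{G2}
\end{align}
The constant depends on $\tau$ but not on $e$.
\end{lemma}

\begin{proof}
It suffices to obtain \eqref{G2} with $\tau^5$ in place of $\tau$. Take $H_1$ from Lemma \ref{convex} and a smooth probability density $\chi_2$ supported in $[1/\tau,2/\tau]^2$. Put
$$K(P,Q)=\int H_1(\tau P+z_1,\tau Q+z_2)\chi_2(z)\,dz+C_2(1+P+Q).$$
This function is smooth on $\overline{\mathcal O}$. By \eqref{low}, $K\geq0$ if $C_2$ is large. Also $\partial_z^2K+\partial_{z'}^2K\geq4\tau^5$ whenever $\det(z,z')=1$. Taking $z,z'$ along the eigenvectors of the Hessian and optimizing their lengths, we find that the Hessian is positive and
$$K_{PP}K_{QQ}-K_{PQ}^2\geq4\tau^{10}.$$

\noindent Up to an error $C(1+P)$, the number $K(P,0)$ is an average of values $H(P',Q')$ with $1\leq P'\leq\tau P+2/\tau$ and $1\leq Q'\leq2/\tau$. Write such a point as $((1-t)\lambda_0,t\lambda_1)$ with $\lambda_1=4/(\tau(1-\tau))$. Then $1/\lambda_1\leq t\leq(1-\tau)/2$ and $1\leq\lambda_0\leq\max(P,C)$. By Lemma \ref{bdry}, and by the same argument on the other axis,
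$$K(P,0)\leq h_0(P)+C(1+P),\qquad K(0,Q)\leq h_1(Q)+C(1+Q).$$

\noindent For $M>0$ let
$$G_M(\xi+i\eta)=\min_{0\leq Q\leq M}\big(K(\eta,Q)-2\tau^5Q\xi\big).$$
Since $K_{QQ}>0$, the minimizer $Q(\xi,\eta)$ is unique and locally Lipschitz, and $\nabla G_M=(-2\tau^5Q,K_P(\eta,Q))$. On the open set where $0<Q<M$ we have $K_Q=2\tau^5\xi$, and therefore
$$\Delta G_M=\frac{K_{PP}K_{QQ}-K_{PQ}^2-4\tau^{10}}{K_{QQ}}\geq0 .$$
Almost everywhere else $\nabla Q=0$ and $\Delta G_M=K_{PP}>0$. Thus $G_M$ is subharmonic. The decreasing limit $G=\lim_{M\to\infty}G_M$ has the required properties.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\noindent The function $G$ is known to decay on only one half of the real axis. We therefore need a one-sided Phragm\'en--Lindel\"of argument. It is Carleman's formula in a sector adapted to the lower order of the weight.

\begin{lemma}\label{PL}
Let $q\geq0$ be continuous and nondecreasing on $[0,\infty)$. Assume that $q(r)/r\to\infty$ and that $\varrho_*=\liminf_{r\to\infty}\log q(r)/\log r\leq2$. Let $G$ be upper semicontinuous on the closed upper half-plane and subharmonic in its interior. If, for some $\sigma>1$,
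$$G(\xi+i\eta)\leq q(\eta)\quad(\xi\in\R,\ \eta\geq0),\qquad G(\xi)\leq-\sigma q(\xi)\quad(\xi\geq0),$$
then $G\equiv-\infty$.
\end{lemma}

\begin{proof}
Put $\epsilon=(\sigma-1)/32$, $\delta=\log_4(1+\epsilon\log2)$ and $\varrho=\max(1,\varrho_*-\delta/2)$. Suppose that $G\not\equiv-\infty$. A ray is not polar, so after a dilation we may assume that $G(e^{i\pi/2\varrho})>-\infty$.

\noindent Consider $G(w^{1/\varrho})$ on the upper half-disc of radius $S=R^\varrho$. The harmonic measure at $w=i$ gives mass at most $4/(\pi S)$ to the arc. On the diameter it has the even density
$$\frac1\pi\Big(\frac1{1+w^2}-\frac{S^2}{S^4+w^2}\Big),$$
which is at least $1/(4\pi w^2)$ for $1\leq w\leq S/2$. Moreover, $G(r)+G(re^{i\pi/\varrho})\leq-(\sigma-1)q(r)$. With $I(R)=\int_1^Rq(r)r^{-\varrho-1}dr$ we obtain
$$(\sigma-1)I(R/2)\leq C+16\,q(R)R^{-\varrho}.$$
Either $\varrho=1$ or $\varrho<\varrho_*$, and in both cases $I(R)\to\infty$. So for large $R$,
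\begin{equation}\label{grow}
RI'(R)=q(R)R^{-\varrho}\geq\epsilon I(R/2).
\end{equation}
Integrating from $2R$ to $4R$ gives $I(4R)\geq(1+\epsilon\log2)I(R)$, and hence $I(R)\geq cR^\delta$. Then \eqref{grow} gives $\varrho_*\geq\varrho+\delta$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $u\not\equiv0$. Take $p=1$ in case \eqref{B1} and $p=2$ in case \eqref{B2}. By Lemma \ref{nondeg}, the convex increasing functions $q_j(r)=\log\|e^{r|x|}u_j\|_p$ are finite, and $q_j(r)/r\to\infty$. Write $q=q_0$ and $q^*(s)=\sup_{r\geq0}(rs-q(r))$. The hypothesis says that $e^{q(\kappa|y|)}u_1\in L^p$. Since $Q|y|\leq q(\kappa|y|)+q^*(Q/\kappa)$,
\begin{equation}\label{young}
q_1(Q)\leq q^*(Q/\kappa)+C .
\end{equation}
In particular, if $q_0(r)\geq r^2$ for all large $r$, then $q_1(r)\leq C(1+r^2)$. Reversing time if necessary, we may assume that the lower order of $q$ is at most $2$. We normalize $u$ so that $q(0)=0$.

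\noindent Choose $\tau<1<\sigma$ with $\sigma^2<2\tau\kappa$, and take $G$ from Lemma \ref{sub} for any direction $e$. Note that $h_j\leq q_j$. By \eqref{G1} and the superlinear growth of $q$,
$$G(\xi+i\eta)\leq\sigma q(\eta)+C .$$
For $\xi>0$ put $r=\sigma^2\xi$ and $Q=\kappa q'(r)$, so that $q^*(Q/\kappa)=rQ/\kappa-q(r)$. By \eqref{G2} and \eqref{young},
$$G(\xi)\leq C-q(\sigma^2\xi)+Q\big(C+(\sigma^2/\kappa-2\tau)\xi\big).$$
The last term is negative for large $\xi$, and $q(\sigma^2\xi)\geq\sigma^2q(\xi)$ by convexity. Hence $G(\xi)\leq C-\sigma^2q(\xi)$ for all $\xi\geq0$. Lemma \ref{PL}, applied to $G-C$ and $\sigma q$, contradicts \eqref{G0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $u\not\equiv0$, and normalize so that $\|u_0\|=1$. By Lemma \ref{nondeg}, the even convex function $q(\eta)=\log\|e^{|\eta\cdot x|}u_0\|$ is finite on $\R^n$. Let $q^*$ be its Legendre transform. For every direction $e$, the argument for \eqref{young} gives
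$$h_0(\lambda)=q(\lambda e),\qquad h_1(Q)\leq q^*(Qe/\kappa)+C .$$
Given a large $\rho$, we choose $e$ so that $\rho e$ maximizes $q$ on the sphere of radius $\rho$. A subgradient of $q$ at $\rho e$ then has the form $\mu e$, and
$$q(\rho e)+q^*(\mu e)=\rho\mu,\qquad\mu\geq q(\rho e)/\rho .$$
Since $u_0$ is not compactly supported, $\mu\to\infty$ as $\rho\to\infty$. Along a sequence, $q(\rho e)/\rho\mu\to a$ and $q^*(\mu e)/\rho\mu\to b$, where $a,b\geq0$ and $a+b=1$.

\noindent Fix $\tau<1$ and let $k=2\tau\kappa$. Take $G$ from Lemma \ref{sub} for the direction $e$, and put $g(\zeta)=G(\rho\zeta)/\rho\mu$. By \eqref{G1}, $g\leq a+o(1)$ on the strip $0\leq\im\zeta\leq1$. By \eqref{G2} with $Q=0$ and with $Q=\kappa\mu$, we have $g(\xi)\leq o(1)-(k\xi-b+o(1))_+$ on the real axis. The errors are uniform in $\zeta$ and $\xi$. We majorize $g(i\eta)$ by its Poisson integral in the strip, use \eqref{G0}, and let $\rho\to\infty$. This gives
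$$\int_0^\infty(k\xi-b)_+\,\frac{\sin\pi\eta}{2(\cosh\pi\xi-\cos\pi\eta)}\,d\xi\leq a\eta,\qquad0<\eta<1 .$$
Divide by $\eta$ and let $\eta\to0$. By Fatou's lemma,
$$a\geq\int_0^\infty\frac{\pi(k\xi-b)_+}{4\sinh^2(\pi\xi/2)}\,d\xi=k\int_{b/k}^\infty\frac{d\xi}{e^{\pi\xi}-1}=-\frac k\pi\log\big(1-e^{-\pi b/k}\big).$$
Therefore $1\geq e^{-\pi a/k}+e^{-\pi b/k}\geq2e^{-\pi/2k}$, that is, $k\leq\pi/(2\log2)$. Letting $\tau\to1$ we get $\kappa\leq\pi/(4\log2)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\noindent The proof of \eqref{free} in \cite{BDJ} works with the Fourier transform along each complex line through the origin. This freezes the momentum transverse to the line, whereas a potential can change that momentum. We first find a decay profile that profits from this freedom. We then realize it by Gaussian beams, placed where the Carleman commutator has the wrong sign. Such beams go back to H\"ormander \cite{Ho60}, and gluing local solutions is the standard route to counterexamples in unique continuation \cite{AB,Me}.

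\noindent It is convenient to work with the harmonic oscillator
$$\mathcal P=\partial_s-\tfrac i2(\Delta-|x|^2),\qquad s\in J=[-\pi/4,\pi/4].$$
If $\mathcal Pv=iWv$ and $T=2t-1$, the lens transform
\begin{equation}\label{lens}
u(x,t)=(1+T^2)^{-n/4}\,e^{\frac{iT|x|^2}{2(1+T^2)}}\,v\Big(\frac x{\sqrt{1+T^2}},\arctan T\Big)
\end{equation}
solves \eqref{eq} on $[0,1]$. Its potential is $2(1+T^2)^{-1}W$, evaluated at the same point as $v$.

\noindent For a real function $\phi(x,s)$ with spatial Hessian $\phi''$, and for $\xi\in\R^n$, put
$$\mathcal B(\phi,\xi)=\phi_{ss}+2\xi\cdot\nabla\phi_s+\phi''(\xi,\xi)+\phi''(\nabla\phi,\nabla\phi)-x\cdot\nabla\phi .$$

\begin{lemma}\label{weight}
Let $n\geq2$. There are $c>0$ and a continuous function $\phi$ on $\R^n\times J$, even in $x$ and smooth for $x\neq0$, with the following properties.
\begin{enumerate}
\item[(a)] $|\partial_s^j\partial_x^\beta\phi|\leq C_{j,\beta}|x|^{2-|\beta|}$, $\phi\geq|x|^2/4$ and $|\nabla\phi|\geq|x|/2$.
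\item[(b)] At each point with $x\neq0$ there is $\xi\in\R^n$ such that $|\xi|\leq|x|$, $\phi_s+\xi\cdot\nabla\phi=0$ and $\mathcal B(\phi,\xi)\leq-c|x|^2$.
\item[(c)] $\phi(x,-\pi/4)+\phi(y,\pi/4)\geq|x\cdot y|+c(|x|^2+|y|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=r\omega$ with $|\omega|=1$. Let $\mathcal D=x\cdot\nabla$ and $\mathcal L=\partial_s^2+\mathcal D^2$, and let $\nabla^\top$ be the part of the gradient orthogonal to $x$. We look for
$$\phi=\tfrac12r^2+\delta\phi_1+\delta^2\phi_2,$$
where $\phi_1$ and $\phi_2$ satisfy the derivative bounds in (a), and $\delta>0$ is chosen last. Put
$$\xi_1=-r^{-1}(\partial_s\phi_1)\,\omega-\nabla^\top\partial_s\phi_1,\qquad\xi=\delta\xi_1-\frac{\phi_s+\delta\xi_1\cdot\nabla\phi}{|\nabla\phi|^2}\nabla\phi .$$
Then $\phi_s+\xi\cdot\nabla\phi=0$ and $\xi=\delta\xi_1+O(\delta^2r)$. Expanding in $\delta$,
\begin{equation}\label{expand}
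\mathcal B(\phi,\xi)=\delta\,\mathcal L\phi_1+\delta^2(\mathcal L\phi_2+\mathcal Q)+O(\delta^3r^2),
\end{equation}
where
$$\mathcal Q=(1+\mathcal D)|\nabla\phi_1|^2+r^{-2}(1-\mathcal D)\big[(\partial_s\phi_1)^2\big]-|\nabla^\top\partial_s\phi_1|^2 .$$

\noindent Consider the even function $Y(\omega)=\sum_jj\omega_j^2+i(\sum_j\omega_j)^2$ on the sphere. The critical points of its real part are the points $\pm e_j$. Since $n\geq2$, none of them is critical for the imaginary part. So $\nabla_\omega Y$ never vanishes. For a small $\epsilon>0$ let $\nu=2+i\epsilon$ and
$$\phi_1=\re\big[Y(\omega)\,r^\nu\sin\nu s\big].$$
This function is odd in $s$, and $\mathcal L\phi_1=0$. Put $g=\phi_1(\cdot,\pi/4)$. Using $2\re a\re b=\re(a\bar b)+\re(ab)$, we can write
$$\mathcal Q=r^2\mathcal Q_0(\omega,s)+\re\big[r^{2+2i\epsilon}\mathcal Q_1(\omega,s)\big],\qquad\tfrac12|\nabla g|^2=r^2\mathcal R_0(\omega)+\re\big[r^{2+2i\epsilon}\mathcal R_1(\omega)\big].$$
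The coefficients are smooth and even in $\omega$, and
\begin{align*}
\mathcal Q_0&=\tfrac32\big(|\nu|^2|Y|^2+|\nabla_\omega Y|^2\big)|\sin\nu s|^2-\tfrac12|\nu|^2\big(3|Y|^2+|\nabla_\omega Y|^2\big)|\cos\nu s|^2,\\
\mathcal R_0&=\tfrac14\big(|\nu|^2|Y|^2+|\nabla_\omega Y|^2\big)|\sin(\nu\pi/4)|^2 .
\end{align*}
We have $\int_J\sin^22s\cos2s\,ds=1/3$ and $\int_J\cos^32s\,ds=2/3$. Hence, as $\epsilon\to0$,
\begin{align*}
\Gamma:=-\frac12\int_J\mathcal Q_0\cos2s\,ds-\mathcal R_0\ \longrightarrow\ &\Big(|Y|^2+\frac5{12}|\nabla_\omega Y|^2\Big)-\Big(|Y|^2+\frac14|\nabla_\omega Y|^2\Big)\\
&=\frac16|\nabla_\omega Y|^2
\end{align*}
uniformly on the sphere. Fix $\epsilon>0$ so small that $\Gamma\geq\Gamma_0$ for a constant $\Gamma_0>0$.

\noindent Let $f_0(\omega,s)$ solve $\partial_s^2f_0+4f_0=-\mathcal Q_0-\Gamma_0$, with zero Cauchy data at $s=0$. Multiplying by $\cos2s$ and integrating over $J$, we get
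$$f_0(\omega,\pi/4)+f_0(\omega,-\pi/4)=\Gamma+\mathcal R_0-\Gamma_0/2\geq\mathcal R_0+\Gamma_0/2 .$$
Let $f_1$ solve
$$\partial_s^2f_1+(2+2i\epsilon)^2f_1=-\mathcal Q_1,\qquad f_1(\omega,\pi/4)+f_1(\omega,-\pi/4)=\mathcal R_1 .$$
We obtain it by adding a multiple of $\cos((2+2i\epsilon)s)$ to the solution with zero Cauchy data. This is possible because that cosine does not vanish at $s=\pi/4$ when $\epsilon\neq0$. The function $\phi_2=r^2f_0+\re[r^{2+2i\epsilon}f_1]$ is even in $x$ and satisfies
$$\mathcal L\phi_2+\mathcal Q=-\Gamma_0r^2,\qquad\phi_2(x,\pi/4)+\phi_2(x,-\pi/4)\geq\tfrac12|\nabla g|^2+\tfrac12\Gamma_0r^2 .$$
For small $\delta$, (a) holds, and (b) follows from \eqref{expand}.

\noindent To prove (c), let $z=y-x$ and $w=z+\delta\nabla g(x)$. The functions $\phi_1$ and $\phi_2$ have Lipschitz spatial gradients of size $O(|x|)$. By Taylor's formula,
\begin{align*}
\phi(x,-\tfrac\pi4)+\phi(y,\tfrac\pi4)-x\cdot y&=\tfrac12|z|^2+\delta(g(y)-g(x))+\delta^2\big(\phi_2(x,-\tfrac\pi4)+\phi_2(y,\tfrac\pi4)\big)\\
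&\geq\tfrac12|w|^2+\tfrac12\Gamma_0\delta^2|x|^2-C\delta|z|^2-C\delta^2|x||z| .
\end{align*}
Since $|z|\leq|w|+C\delta|x|$, for small $\delta$ this is at least $\frac14|w|^2+\frac14\Gamma_0\delta^2|x|^2\geq c(|x|^2+|y|^2)$. As $\phi$ is even, we may replace $x\cdot y$ by its absolute value.
\end{proof}

\noindent For $|x_0|\geq1$ and $s_0\in J$, put $d(x,s)=(|x-x_0|^2/|x_0|^2+|s-s_0|^2)^{1/2}$.

\begin{lemma}\label{beam}
There are $d_0\in(0,1/2]$ and $c,C>0$, independent of $(x_0,s_0)$, and a solution of $\mathcal Pw=0$ on $\{d\leq d_0\}\cap(\R^n\times J)$ such that
\begin{equation}\label{beambound}
C^{-1}e^{-C|x_0|^2d^2}\leq e^\phi|w|\leq Ce^{-c|x_0|^2d^2}.
\end{equation}
Moreover, there are functions $\ell_{\mathbf a}$, depending linearly on $\mathbf a\in\C^{n+1}$, with $\mathcal P(\ell_{\mathbf a}w)=0$ and the following properties. For $|\mathbf a|\leq1$, each derivative of $\ell_{\mathbf a}w$ is bounded by $|w|$ times a fixed polynomial in $|x_0|$. At each point, the map $\mathbf a\mapsto(\ell_{\mathbf a}w,\nabla(\ell_{\mathbf a}w))$ has an inverse of norm at most $C|x_0|^3/|w|$.
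\end{lemma}

\begin{proof}
Let $S=\kappa_0(s)+\zeta(s)\cdot(x-x_0)+\frac12M(s)(x-x_0,x-x_0)$, where $M$ is complex symmetric and
$$M'=i(M^2-I),\qquad\zeta'=i(M\zeta-x_0),\qquad\kappa_0'=\tfrac i2(\zeta\cdot\zeta-|x_0|^2).$$
Then $S_s=\frac i2(\nabla S\cdot\nabla S-|x|^2)$, and $w=\exp\big(S+\frac i2\int_{s_0}^s\operatorname{tr}M\big)$ solves $\mathcal Pw=0$. Let $\theta=\nabla\phi(x_0,s_0)$, and take $\xi$ from Lemma \ref{weight}(b). At $s=s_0$ we prescribe
$$\kappa_0=-\phi,\qquad\zeta=-\theta+i\xi,\qquad M=-\phi''-\mu I+iB .$$
Here $\mu>0$ is small, and $B$ is a real symmetric matrix with $B\theta=k:=-\phi''\xi-\nabla\phi_s$. For instance, one can take
$$B=\frac{k\theta^T+\theta k^T}{|\theta|^2}-\frac{(k\cdot\theta)\,\theta\theta^T}{|\theta|^4},$$
which is bounded uniformly in $(x_0,s_0)$. So the equations can be solved on an interval of fixed length. On it, the third derivatives of $|x_0|^{-2}(\re S+\phi)$ in the variables $((x-x_0)/|x_0|,s)$ are uniformly bounded for $d\leq1/2$.

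\noindent At the center $\re S_s=\theta\cdot\xi=-\phi_s$, so $\re S+\phi$ vanishes there together with its gradient. Differentiating the equation for $S$, we find that its second differential at the center, on a vector $(y,\sigma)\in\R^n\times\R$, is
$$M(y+i\sigma\zeta,y+i\sigma\zeta)-2i\sigma\,x_0\cdot y+\sigma^2\zeta\cdot x_0 .$$
With $Z=y-\sigma\xi$ we have $y+i\sigma\zeta=Z-i\sigma\theta$, so the real part of this expression is
$$-(\phi''+\mu I)(Z,Z)+2\sigma Z\cdot k+\sigma^2\big(\phi''(\theta,\theta)+\mu|\theta|^2-x_0\cdot\theta\big).$$
The second differential of $\phi$ is
$$\phi''(Z,Z)-2\sigma Z\cdot k+\sigma^2\big(\phi_{ss}+2\xi\cdot\nabla\phi_s+\phi''(\xi,\xi)\big).$$
Their sum is $-\mu|Z|^2+\sigma^2(\mathcal B(\phi,\xi)+\mu|\theta|^2)$. For a small fixed $\mu$, this is at most $-c(|y|^2+|x_0|^2\sigma^2)$. Taylor's formula gives \eqref{beambound} if $d_0$ is small.

\noindent Finally, let $\ell_{\mathbf a}=a_0(s)+a(s)\cdot(x-x_0)$, where $a'=iMa$, $a_0'=i\zeta\cdot a$ and $(a_0,a)(s_0)=\mathbf a$. Then $\partial_s\ell_{\mathbf a}=i\nabla S\cdot\nabla\ell_{\mathbf a}$, which means that $\mathcal P(\ell_{\mathbf a}w)=0$. The stated bounds follow from $|M|\leq C$ and $|\zeta|+|\nabla S|\leq C|x_0|$.
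\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $0<\eta<d_0/4$ be a small number to be chosen. The constants $c_1$, $C_1$ and $C_2$ below do not depend on $\eta$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $N$ denotes exponents that may change from line to line.

\smallskip\noindent\emph{The approximate solution.} Take a finite $\eta/2$-net of $\{1\leq|x|\leq2\}\times J$, and dilate it in $x$ by $1,2,4,\ldots$ We obtain centers $(x_j,s_j)$, $j\geq1$, with distances $d_j$ and beams $w_j$. Every point with $|x|\geq1$ satisfies $d_j\leq\eta$ for some $j$, and the sets $\{d_j\leq d_0\}$ have bounded overlap. Let $\chi_j$ be a fixed smooth function of $d_j^2$, equal to $1$ for $d_j\leq d_0/2$ and to $0$ for $d_j\geq d_0$. Let $\chi_0\in\mathcal C_0^\infty(\R^n)$ equal $1$ for $|x|\leq2$. For vectors $\mathbf a_j$ in the unit ball of $\C^{n+1}$, set
$$v=\chi_0(x)\,\mathbf a_0\cdot(1,x)+\sum_{j\geq1}\chi_j\,\ell_{\mathbf a_j}w_j,\qquad E=\mathcal Pv .$$
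Outside a compact set, $E$ comes only from the derivatives of the cutoffs. By \eqref{beambound} there is $c_1>0$ such that, for space-time derivatives of order at most three,
\begin{equation}\label{upper}
|\partial^\beta v|\leq C\langle x\rangle^Ne^{-\phi},\qquad|\partial^\beta E|\leq Ce^{-\phi-c_1|x|^2}.
\end{equation}

\smallskip\noindent\emph{A lower bound for the first jet.} Let $\mathcal J=e^\phi(|v|^2+|\nabla v|^2)^{1/2}$. Choose the $\mathbf a_j$ at random, independently and uniformly in the unit ball. At a point with $|x|\geq1$, take $j$ with $d_j\leq\eta$; if $|x|<1$, take $j=0$. Condition on all the other coefficients. Since $|\mathbf a|^{-2n-1}$ is locally integrable in $\C^{n+1}$, Lemma \ref{beam} gives
$$\mathbb E\,\mathcal J(x,s)^{-2n-1}\leq C\langle x\rangle^Ne^{C_1\eta^2|x|^2}.$$
We can therefore fix coefficients for which
\begin{equation}\label{int}
\int_{\R^n\times J}\mathcal J^{-2n-1}e^{-2C_1\eta^2|x|^2}\,dx\,ds<\infty .
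\end{equation}
By \eqref{upper}, $\mathcal J$ has local Lipschitz constant at most $C\langle x\rangle^N$. Suppose that $\mathcal J(x,s)\leq\rho\leq1$ with $\rho>0$. Then $\mathcal J\leq2\rho$ on a set of measure at least $c(\rho\langle x\rangle^{-N})^{n+1}$, contained in the ball of radius $\langle x\rangle^{-1}$ around $(x,s)$. So \eqref{int} gives $\rho^{-n}\leq C\langle x\rangle^Ne^{2C_1\eta^2|x|^2}$. It follows that
\begin{equation}\label{jet}
\mathcal J\geq c\,e^{-C_2\eta^2|x|^2}.
\end{equation}
We now fix $\eta$ so that $6C_2\eta^2\leq c_1/4$.

\smallskip\noindent\emph{The correction.} It remains to make the error vanish on the zeros of $v$. A correction of a related kind, built from a wave and its gradient, is used for the wave equation in \cite{LLZ}. For a constant $A\geq1$ put
$$g=\frac{-iE}{|\nabla v|^2+A^2|v|^2},\qquad\tilde v=v+|v|^2g .$$
These functions are smooth by \eqref{jet}. Moreover, $|vg|\leq e^\phi|E|/(A\mathcal J)\leq1/2$ if $A$ is large. Hence $|v|/2\leq|\tilde v|\leq2|v|$, and $\tilde v\not\equiv0$. By Leibniz's rule, $\mathcal P(|v|^2g)=-i|\nabla v|^2g+R$, where
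$$|R|\leq C|v|\Big(|g|\big(|\partial_sv|+|\Delta v|+|x|^2|v|\big)+|\nabla g||\nabla v|+|v|\big(|\partial_sg|+|\Delta g|\big)\Big).$$
The definition of $g$ then gives $\mathcal P\tilde v=iA^2|v|^2g+R$. By \eqref{upper} and \eqref{jet}, for $|\beta|\leq2$,
$$|\partial^\beta g|\leq C\langle x\rangle^N\mathcal J^{-6}e^{\phi-c_1|x|^2}\leq C\langle x\rangle^Ne^{\phi-3c_1|x|^2/4}.$$
Consequently $|\mathcal P\tilde v|\leq Ce^{-c_1|x|^2/2}|\tilde v|$. Define $W=-i\mathcal P\tilde v/\tilde v$ where $\tilde v\neq0$, and $W=0$ elsewhere. Then $\mathcal P\tilde v=iW\tilde v$ and $|W|\leq Ce^{-c_1|x|^2/2}$.

\noindent Since $|\tilde v|\leq C\langle x\rangle^Ne^{-\phi}$, the function $\tilde v$ belongs to $\mathcal C(J;L^2)$. By Lemma \ref{weight}(c), with a smaller $c$,
$$|\tilde v(x,-\pi/4)|\,|\tilde v(y,\pi/4)|\leq Ce^{-|x\cdot y|-c(|x|^2+|y|^2)} .$$
The transformation \eqref{lens} divides the space variable by $\sqrt2$ at both ends. Applied to $\tilde v$, it gives the solution we wanted.
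\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} M. Agirre and L. Vega, \emph{Some lower bounds for solutions of Schr\"odinger evolutions}, SIAM J. Math. Anal. 51 (2019).

\bibitem{AB} S. Alinhac and M. S. Baouendi, \emph{A non uniqueness result for operators of principal type}, Math. Z. 220 (1995), 561--568.

\bibitem{BR} S. C. Bagchi and S. K. Ray, \emph{Uncertainty principles like Hardy's theorem on some Lie groups}, J. Austral. Math. Soc. Ser. A 65 (1998), 289--302.

\bibitem{BDJ} A. Bonami, B. Demange and P. Jaming, \emph{Hermite functions and uncertainty principles for the Fourier and the windowed Fourier transforms}, Rev. Mat. Iberoamericana 19 (2003), 23--55.

\bibitem{EKPV08} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions}, J. Eur. Math. Soc. 10 (2008), 883--907.

\bibitem{EKPV10} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{The sharp Hardy uncertainty principle for Schr\"odinger evolutions}, Duke Math. J. 155 (2010), 163--187.

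\bibitem{EKPV11} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{Uncertainty principle of Morgan type and Schr\"odinger evolutions}, J. London Math. Soc. 83 (2011), 187--207.

\bibitem{EKPV12} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{Uniqueness properties of solutions to Schr\"odinger equations}, Bull. Amer. Math. Soc. 49 (2012), 415--442.

\bibitem{FM} A. Fern\'andez-Bertolin and E. Malinnikova, \emph{Dynamical versions of Hardy's uncertainty principle: a survey}, Bull. Amer. Math. Soc. 58 (2021), 357--375.

\bibitem{FS} X.-M. Fu and T. Sun, \emph{Compactly supported real scalar potentials realizing the Hardy uncertainty endpoint for Schr\"odinger evolutions}, arXiv:2609.20202.

\bibitem{He} H. Hedenmalm, \emph{Heisenberg's uncertainty principle in the sense of Beurling}, J. Anal. Math. 118 (2012), 691--702.

\bibitem{Ho60} L. H\"ormander, \emph{Differential equations without solutions}, Math. Ann. 140 (1960), 169--173.

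\bibitem{Ho91} L. H\"ormander, \emph{A uniqueness theorem of Beurling for Fourier transform pairs}, Ark. Mat. 29 (1991), 237--240.

\bibitem{KPV03} C. E. Kenig, G. Ponce and L. Vega, \emph{On unique continuation for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 56 (2003), 1247--1262.

\bibitem{KPV14} C. E. Kenig, G. Ponce and L. Vega, \emph{A theorem of Paley--Wiener type for Schr\"odinger evolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 539--557.

\bibitem{LLZ} Z. Liao, Q. L\"u and X. Zhang, \emph{Observability of wave equations with time- and space-dependent potentials: a counterexample under GCC and a positive criterion on the disk}, arXiv:2610.25327.

\bibitem{Me} V. Z. Meshkov, \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR Sb. 72 (1992), 343--361.

\bibitem{SWZZ} Y. Song, Y. Wang, J. Zheng and R. Zhou, \emph{A Paley--Wiener type uniqueness result for the electromagnetic Schr\"odinger equation}, arXiv:2603.26144.

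\end{thebibliography}
\end{document}
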